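\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{The mobility and diffusion of a particle in a nearly integrable
one dimensional Fermi gas at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the mobility of a distinguishable particle in a one dimensional
system of spinless fermions, at any temperature and for any strength of its
repulsion with the fermions. The small parameters are the range of the forces
and the difference of the masses, which break integrability. We sum the golden
rule over final states with any number of particle-hole pairs and obtain a
kinetic equation in a single variable, whose kernel is given by an explicit
Fredholm determinant. At low temperatures it yields the coefficient of the
$T^{-4}$ law in closed form. At high temperatures the mobility falls as
$T^{-3/2}$. At strong coupling we solve the kinetic equation exactly. For a
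particle with the same mass and interaction as the fermions the mobility then
follows, in turn, the laws $T^{-4}$, $T^{-6}$, $T^{-5/2}$ and $T^{-3/2}$.
\end{abstract}

\maketitle

A slow particle moves without friction through a one dimensional quantum
liquid at zero temperature, and the onset of friction on heating has been
studied for three decades. Castro Neto and Caldeira \cite{cnc} considered a
particle with the same mass and interaction as the fermions of the liquid.
From a mapping to the acoustic polaron they found a mobility
$\mu\propto T^{-4}$ at low temperatures and $\mu\propto T^{-1}$ at high
temperatures. The first law turned out to be generic \cite{cnf}, and its
coefficient was later expressed through the dispersion of the dressed particle
\cite{depleton} and computed microscopically for weakly coupled fermions
\cite{petkovic}. The friction vanishes in integrable models
\cite{czp,depleton}, among them McGuire's model \cite{mcguire}, which is the
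zero range limit of the hamiltonian of Ref.~\cite{cnc}. These formulas for the
friction hold only as $T\to0$. Wider ranges of temperature have been reached
for a weakly coupled or heavy particle in a weakly interacting Bose gas
\cite{pr}. In a Fermi gas even the weak coupling expansion becomes singular
when the masses are equal \cite{burovski}.

In this paper we obtain the mobility with no restriction on the temperature or
on the strength of the repulsion, by expanding around McGuire's model. Golden
rule kinetic equations for nearly integrable systems are known in general form
\cite{fgr}, but they contain a sum over any number of particle-hole pairs
which usually has to be truncated. Here we do the whole sum. We build on the
determinant form of McGuire's states \cite{edwards,gpz} and on the method of
summing over them at fixed rapidity \cite{gpz,gps}. The closest work is that of
Sant'Ana \cite{santana}, which gives the matrix elements of the momentum of the
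particle and of its square, and applies them to the integrable dynamics at
$T=0$. We rederive the second of these together with the elements that describe
a finite range. The effect of weak integrability breaking on three particles
was studied in Ref.~\cite{lamacraft}.

We work to leading order in the mass difference and in the square of the
range, which tend to zero at fixed temperature, density and coupling. Our one
dynamical assumption is the usual one of kinetic theory, that in this limit the
populations of the unperturbed states obey the Pauli equation with golden rule
rates. The rates are calculated without further approximation. Their limiting
forms are then extracted by asymptotic analysis, with the corrections
estimated by power counting.

We consider $N$ fermions and the particle on a ring of length $L$. With
$\hbar=k_B=1$ and unit fermion mass,
\begin{equation}
H=\frac{P^2}{2M}+\sum_j\frac{p_j^2}{2}+\sum_jU(x_j-X)+\sum_{i<j}U_F(x_i-x_j).
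\end{equation}
Each potential is $1/r$ times a fixed, even, bounded function of $x/r$ with
compact support. We define
\begin{equation}
g=\int U\,dx>0,\quad u=\int x^2U\,dx,\quad u_F=\int x^2U_F\,dx,\quad
\epsilon=\frac1M-1,\quad \kappa=\frac{2u+u_F}{g},
\end{equation}
and count $\epsilon$ and $\kappa$ as being of order $r^2$. The problem of
Ref.~\cite{cnc} has $\epsilon=0$ and $U_F=U$, so that $\kappa=3u/g$.

We first isolate the perturbation. Outside the potential, two particles with
separation $y$ and relative momentum $p$ have the wave functions
$\cos(p|y|+\delta_e)$ and ${\rm sgn}(y)\sin(p|y|+\delta_o)$. When the
Schr\"odinger equation is iterated across the potential, each factor of $U$
after the first brings a factor $r$, and each $p^2$ a factor $r^2$. Hence, up
to $O(r^3)$,
\begin{equation}
-2p\tan\delta_e=g-up^2,\qquad \delta_o=-up/2,
\label{phases}
\end{equation}
where terms independent of $p$ have been absorbed in $g$. Two fermions scatter
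only in the odd channel, with phase $-u_Fp/2$. Three particles within a
distance $r$ contribute $O(r^3)$: two of them are identical fermions, so
$|\Psi|^2=O(r^2)$ in a region of area $O(r^2)$ where the potential is $O(1/r)$.

Now number all $N+1$ particles from left to right and subtract $ju_F/2$ from
the $j$th coordinate, as one does for hard rods. This adds $u_Fp/2$ to every
phase shift, and changes densities and displacements only by a relative amount
$O(r^2)$. The fermions become free. In Eq.~(\ref{phases}), $u$ is replaced by
$u+u_F$ in the even channel and by $u-u_F$ in the odd one. Thus $H=H_0+V$,
where $H_0$ is McGuire's hamiltonian ($M=1$, $U=g\delta$, $U_F=0$) and
\begin{align}
\langle\Psi'|V|\Psi\rangle={}&\frac{\epsilon}{2}\langle P\Psi'|P\Psi\rangle
+(u-u_F)\langle p\Psi'|p\Psi\rangle_c\nonumber\\
&-\frac{u+u_F}{2}\left(\langle\Psi'|p^2\Psi\rangle_c
+\langle p^2\Psi'|\Psi\rangle_c\right).
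\label{V}
\end{align}
Here $p=(p_j-P)/2$. The subscript $c$ means that each function is evaluated at
$y_j\equiv x_j-X=0$, as the mean of its limits from the two sides, and that the
scalar product in the other variables is summed over $j$.

The eigenstates of $H_0$ can be written in terms of an auxiliary one body
problem, a chiral fermion coupled to a level at $\lambda$. Its states are pairs
$(\psi,z)$, with $\psi$ a function on $(0,L)$ and $z$ the amplitude on the
level, and
\begin{equation}
h_\lambda(\psi,z)=\Big(-i\partial_y\psi,\;\lambda z+\tfrac{i}{2}\sqrt g\,
[\psi(0)+\psi(L)]\Big),\qquad \psi(L)-\psi(0)=\sqrt g\,z .
\end{equation}
This operator is self-adjoint and has a discrete spectrum. Its eigenvalues
$k$, one between each two consecutive multiples of $2\pi/L$, and its normalized
eigenvectors are given by
\begin{gather}
e^{ikL}=\frac{k-\lambda+ig/2}{k-\lambda-ig/2},\qquad
\psi_k(y)=\frac{z_k}{i\sqrt g}\Big(k-\lambda-\frac{ig}{2}\Big)e^{iky},
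\label{orb}\\
z_k^2=\frac{a(k-\lambda)}{L+a(k-\lambda)}=\frac{\partial k}{\partial\lambda},
\qquad a(k)=\frac{g}{k^2+g^2/4}.
\end{gather}
Let $|{\bf k}\rangle$ be a Slater determinant of $N+1$ of these orbitals, let
$c_k$ be their annihilation operators, and set $d_m=\sum_kk^mz_kc_k$. Since
$d_0$ empties the level, $d_0|{\bf k}\rangle$ is a function of $N$ coordinates,
which we identify with the $y_j$. Consider the normalized state
\begin{equation}
\Psi=\frac{e^{iQX}}{\sqrt{L{\cal N}}}\,d_0|{\bf k}\rangle,\qquad
Q=\sum_{k\in{\bf k}}k,\qquad
{\cal N}=\sum_{k\in{\bf k}}z_k^2=\frac{\partial Q}{\partial\lambda}.
\label{state}
\end{equation}
It is a sum of plane waves of energy $\sum k^2/2$, in which the particle
carries the momentum of the orbital removed by $d_0$. Therefore $P$ acts by
replacing $d_0$ with $(1-d_0^\dagger d_0)d_1$. Similarly, $p^m\Psi$ at
$y_j=0^\pm$ is obtained by replacing $d_0$ with
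\[
\frac{1}{i\sqrt g}\sum_{k,q}\Big(\frac{q-k}{2}\Big)^m
\Big(q-\lambda\mp\frac{ig}{2}\Big)z_qz_kc_qc_k
\]
and projecting on the empty level. For $m=0,1,2$ this operator is
$1/(i\sqrt g)$ times
\begin{equation}
d_1d_0,\qquad
\tfrac12d_2d_0-\big(\lambda\pm\tfrac{i}{2}g\big)d_1d_0,\qquad
\tfrac14(d_3d_0-3d_2d_1).
\label{contact}
\end{equation}
The first two show that $\Psi$ is continuous and that its derivative with
respect to the separation jumps by $g\Psi$. So $\Psi$ is an eigenstate of
$H_0$. These are McGuire's states, which form a complete set
\cite{mcguire,gpz}. The rapidity $\lambda$ is quantized by the boundary
condition on $e^{iQX}$.

Take now a second state, with rapidity $\lambda'\ne\lambda$, and write
\begin{equation}
\ell=\lambda-\lambda',\qquad
\Delta_j=\frac1j\Big(\sum_{k\in{\bf k}}k^j-\sum_{k'\in{\bf k}'}k'^j\Big).
\end{equation}
Because $h_\lambda-h_{\lambda'}$ is $\ell$ times the projector on the level,
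the orbitals have the overlaps
\begin{equation}
\langle k'|k\rangle=\ell\,z_{k'}z_k\,C_{k'k},\qquad C_{k'k}=\frac{1}{k-k'}.
\label{overlap}
\end{equation}
Restrict $C$ to the occupied orbitals, let ${\sf K}$ and ${\sf K}'$ be the
diagonal matrices of their momenta, and let ${\bf e}=(1,\dots,1)^T$. Wick's
theorem between the two Slater determinants has the contractions
\begin{equation}
G_{im}=\frac{\langle{\bf k}'|d_i'^\dagger d_m|{\bf k}\rangle}
{\langle{\bf k}'|{\bf k}\rangle}
=\frac1\ell\,{\bf e}^T{\sf K}^mC^{-1}{\sf K}'^i{\bf e}.
\end{equation}
The Cauchy matrix obeys
$C{\sf K}^j-{\sf K}'^jC=\sum_{i+m=j-1}{\sf K}'^i{\bf e}{\bf e}^T{\sf K}^m$.
Multiplying by $C^{-1}$ and taking the trace gives the first of the relations
\begin{equation}
\ell\sum_{i+m=j-1}G_{im}=j\Delta_j,\qquad
G_{i,m+1}-G_{i+1,m}=\ell\,G_{i0}G_{0m},
\end{equation}
and multiplying the case $j=1$ by $C^{-1}$ on both sides gives the second.
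Conservation of momentum and energy means $\Delta_1=\Delta_2=0$. These
relations then give successively
\begin{equation}
G_{00}=0,\qquad G_{01}=G_{10}=0,\qquad
G_{02}=G_{11}=G_{20}=B\equiv\Delta_3/\ell .
\end{equation}
In each contact term of Eq.~(\ref{V}) one factor contains $d_0$, so the
projection on the empty level is automatic. Apart from the common factor
$\langle{\bf k}'|{\bf k}\rangle/\sqrt{{\cal NN}'}$, Eq.~(\ref{contact}) yields
\begin{align*}
\langle P\Psi'|P\Psi\rangle&=G_{11}-(G_{00}G_{11}-G_{01}G_{10})=B,\\
\langle p\Psi'|p\Psi\rangle_c&=-G_{20}G_{02}/4g=-B^2/4g,\\
\langle\Psi'|p^2\Psi\rangle_c&=3G_{11}G_{02}/4g=3B^2/4g
=\langle p^2\Psi'|\Psi\rangle_c .
\end{align*}
The first line agrees with Ref.~\cite{santana}. We also get
$\langle\Psi'|\Psi\rangle_c=0$, so a change of $g$ causes no transitions, as
integrability requires. Altogether, on the energy shell and for any $N$ and $L$,
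\begin{equation}
\langle\Psi'|V|\Psi\rangle=A(B)\,
\frac{\langle{\bf k}'|{\bf k}\rangle}{\sqrt{{\cal NN}'}},\qquad
A(B)=\tfrac12\left(\epsilon B-\kappa B^2\right).
\label{A}
\end{equation}

We can now sum the golden rule. By Eq.~(\ref{state}), the sum over final
states of momentum $Q$ is
$\int d\lambda'\sum_{{\bf k}'}{\cal N}'\delta(\Delta_1)$, where ${\bf k}'$ runs
over all sets of $N+1$ orbitals of $h_{\lambda'}$. The factor ${\cal N}'$
cancels, and the rate per unit interval of $\lambda'$ is
\begin{equation}
W(\lambda,\lambda')=\frac{2\pi}{\cal N}
\left\langle A^2(\Delta_3/\ell)\,\delta(\Delta_1)\,\delta(\Delta_2)\right\rangle .
\label{W}
\end{equation}
As usual, the $\delta$ functions keep a small width until $L\to\infty$. The
average is taken with the probabilities $|\langle{\bf k}'|{\bf k}\rangle|^2$,
which are those of a sudden shift of the level, as in the x-ray edge problem
\cite{nd}. To find its characteristic function we put
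\begin{equation}
F(k)=xk+tk^2/2+sk^3/3,\qquad f(k)=e^{-iF(k)} .
\end{equation}
The Cauchy--Binet formula gives
\begin{equation}
\tau(x,t,s)\equiv\big\langle e^{i(x\Delta_1+t\Delta_2+s\Delta_3)}\big\rangle
=\det_{k,q\in{\bf k}}\langle k|{\cal U}|q\rangle,\qquad
{\cal U}=f(h_\lambda)^{-1}f(h_{\lambda'}).
\end{equation}
We insert the orbitals $k'$ and use Newton's formula
$f(k')=f(k)+(k'-k)f[k,q]+(k'-k)(k'-q)f[k,k',q]$, where the brackets denote
divided differences. With Eq.~(\ref{overlap}),
\begin{equation}
\langle k|{\cal U}|q\rangle=\delta_{kq}+\frac{z_kz_q}{f(k)}
\Big(-\ell f[k,q]+\ell^2\sum_{k'}z_{k'}^2f[k,k',q]\Big).
\end{equation}
No singular denominators are left, and the expansion of the determinant in
principal minors consists of Riemann sums. Let $L\to\infty$ along states whose
coarse grained occupation is the Fermi function
$n(k)=1/(e^{(k^2/2-\zeta)/T}+1)$, of density $n_0$. The divided differences are
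bounded by polynomials in $k$ and $q$, uniformly in $k'$, so Hadamard's
inequality allows us to take the limit term by term. We find the Fredholm
determinant $\tau=\det(1+K)$ on the real line, with
\begin{equation}
K(k,q)=\frac{n(k)\,a(k-\lambda)}{2\pi f(k)}
\Big(-\ell f[k,q]+\ell^2\int\frac{dk'}{2\pi}\,a(k'-\lambda')f[k,k',q]\Big).
\label{K}
\end{equation}
In the same limit ${\cal N}\to\rho\equiv\rho_0$, where
\begin{equation}
\rho_j(\lambda)=\int\frac{dk}{2\pi}\,k^j\,n(k)\,a(k-\lambda).
\end{equation}
Fourier inversion, in the sense of distributions, turns Eq.~(\ref{W}) into
\begin{equation}
W(\lambda,\lambda')=\frac{1}{2\pi\rho(\lambda)}\int dx\,dt\;
A^2\Big(\frac{\partial_s}{i\ell}\Big)\det(1+K)\Big|_{s=0}.
\label{WF}
\end{equation}

The rate depends on the initial state only through $\lambda$ and $n(k)$, and a
transition changes $n(k)$ by $O(1/L)$. The Pauli equation therefore closes on
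the distribution ${\cal P}$ of the rapidity,
\begin{equation}
\dot{\cal P}(\lambda)=\int d\lambda'\,
\big[W(\lambda',\lambda){\cal P}(\lambda')-W(\lambda,\lambda'){\cal P}(\lambda)\big].
\label{kin}
\end{equation}
To find the equilibrium distribution $w$ we average over a twist in the
boundary condition of the particle, so that the sum over states becomes
$(L/2\pi)\int d\lambda\sum_{\bf k}{\cal N}$. At fixed $\lambda$ the logarithm
of the free fermion partition function has the derivative
$-\sum_kn(k)kz_k^2/T\to-\rho_1/T$. The velocity is
$v=\langle P\rangle=\sum_{k\in{\bf k}}kz_k^2/{\cal N}$. Thus
\begin{equation}
w=\frac{\rho\,e^{-E/T}}{Z},\qquad
v=\frac{\rho_1}{\rho}=\frac{\partial_\lambda E}{\rho},\qquad
E(\lambda)=T\int\frac{dk}{2\pi}\,a(k-\lambda)\ln[1-n(k)],
\label{eq}
\end{equation}
where $Z$ normalizes $w$. The product $wW$ is symmetric because the golden
rule obeys detailed balance. The diffusion coefficient is the time integral of
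the velocity autocorrelation, that is $D=\int wv\chi\,d\lambda$ with
$\int d\lambda'\,W(\lambda,\lambda')[\chi(\lambda)-\chi(\lambda')]=v(\lambda)$.
In variational form, and with Einstein's relation,
\begin{equation}
T\mu=D=\sup_\chi\Big\{2\int d\lambda\,wv\chi
-\frac12\int d\lambda\,d\lambda'\,wW\,[\chi(\lambda)-\chi(\lambda')]^2\Big\}.
\label{mu}
\end{equation}
Equations (\ref{A}) and (\ref{K})--(\ref{mu}) are our main result. They give
the mobility for every $T>0$ and $g>0$.

At low temperatures $w$ is concentrated within $O(\sqrt T)$ of $\lambda=0$,
the only minimum of $E$. A slow particle can change its momentum only by
absorbing thermal excitations, so $\ell=O(T)$ and we may treat the shift of the
level perturbatively. The occupied momenta move by $-\ell z_k^2$, which
contributes $\ell\rho_{j-1}$ to $\Delta_j$. By Eq.~(\ref{overlap}), a fermion
also jumps from $k$ to $k'$ with probability
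$\ell^2z_k^2z_{k'}^2n(k)[1-n(k')]/(k-k')^2$. Near either Fermi point
$\pm k_F=\pm\pi n_0$, the probability of such a pair with energy $\omega$ is
\begin{equation}
\Big(\frac{\ell a_F}{2\pi}\Big)^2\frac{d\omega}{\omega(1-e^{-\omega/T})},
\qquad a_F=a(k_F).
\end{equation}
A single pair can satisfy the conservation laws only deep inside the Fermi
sea, which is exponentially unlikely. The leading process has one pair at each
Fermi point, and each further pair costs a factor $T^2$, up to logarithms. With
energies $\omega_\pm$ and $\lambda\to0$,
\[
\Delta_1=\ell\rho-\frac{\omega_+-\omega_-}{k_F},\qquad
\Delta_2=-\omega_+-\omega_-,\qquad
\Delta_3=\ell\rho_2-k_F(\omega_+-\omega_-).
\]
On the shell $\omega_\pm=\pm k_F\rho\ell/2$ and $B=B_0=\rho_2-k_F^2\rho<0$,
where
\begin{equation}
\rho=\frac2\pi\arctan\frac{2k_F}{g},\qquad
B_0=gn_0-\Big(k_F^2+\frac{g^2}{4}\Big)\rho .
\end{equation}
The $\delta$ functions give a Jacobian $k_F/2$, so that
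\begin{equation}
W=\frac{A^2(B_0)\,a_F^4}{16\pi^3k_F\rho^3}\,
\frac{\ell^2}{\sinh^2(k_F\rho\ell/4T)} .
\label{Wlow}
\end{equation}
The momentum transferred is $\rho\ell$. Since
$\int_{-\infty}^\infty x^4dx/\sinh^2x=\pi^4/15$, the diffusion coefficient in
momentum space is
\begin{equation}
\overline D=\frac12\int d\ell\,(\rho\ell)^2W
=\frac{32\pi A^2(B_0)\,a_F^4}{15\,k_F^6\rho^6}\,T^5 .
\end{equation}
The jumps are small compared with the width of $w$, so the functional
(\ref{mu}) becomes $\int d\lambda\,w\,(2TY-\overline DY^2)$ with
$Y=\partial_\lambda\chi/\rho$. Its maximum is $T^2/\overline D$. For
$\epsilon\neq\kappa B_0$ we obtain
\begin{equation}
\mu=\frac{15\,k_F^6\rho^6}{8\pi a_F^4B_0^2(\epsilon-\kappa B_0)^2}\,\frac1{T^4}.
\label{low}
\end{equation}
This recovers the known law \cite{cnc,cnf,depleton} with an explicit
coefficient, and provides a check. For $g\ll k_F$ and $u=0$ it reduces to
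$\mu^{-1}=8\pi g^2(g\epsilon+u_Fk_F^2)^2T^4/(15k_F^{10})$, which is Eq.~(9) of
Ref.~\cite{petkovic} for a slow particle, to leading order in $\epsilon$ and
$u_F$.

We turn to the nondegenerate gas, where $n(k)=2\pi n_0\varphi(k)\ll1$ and
$\varphi$ is the normalized Maxwell distribution. The kernel (\ref{K}) has the
same determinant and trace as $n({\cal U}-1)$. Since ${\cal U}$ is unitary,
this operator has norm at most $2n(0)$, and the square of its Hilbert--Schmidt
norm is ${\rm tr}\,n^2(2-{\cal U}-{\cal U}^\dagger)\le2n(0)|{\rm tr}K|$. Hence
$\ln\tau={\rm tr}K\,[1+O(n_0/\sqrt T)]$, and $\tau$ varies only when $x,t,s$
are large, of order $1/n_0$. There, with $\xi(k)=\partial_kF=x+tk+sk^2$,
\[
\frac{f[k,k',k]}{f(k)}\to-\pi|\xi(k)|\,\delta(k'-k)
+i\xi(k)\,{\rm P}\frac{1}{k'-k}.
\]
The $k'$ integral is then elementary, and
\begin{equation}
\ln\tau=n_0\!\int\! dk\,\varphi(k)\,a(k-\lambda)a(k-\lambda')
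\Big\{\frac{i\ell}{g}\Big[(k-\lambda)(k-\lambda')+\frac{g^2}{4}\Big]\xi(k)
-\frac{\ell^2}{2}|\xi(k)|\Big\}.
\label{dilute}
\end{equation}
This describes small transfers, $\Delta_j=O(n_0)$. A much larger $\Delta_3$ on
the shell requires three large momentum transfers $q$, because two fermions
that conserve energy and momentum can only exchange their momenta. Each
transfer has a probability proportional to $dq/q^2$, so the on-shell density
falls as $\Delta_3^{-6}$. Equation (\ref{dilute}) therefore controls the
moments up to the fourth, which are all that Eq.~(\ref{W}) needs.

At the highest temperatures we also have $g\ll\sqrt T$, so that $w\to\varphi$
and $v\to\lambda$. In Eq.~(\ref{dilute}) the coefficient of $|\xi|$ tends to
$-\pi g[\delta(k-\lambda)+\delta(k-\lambda')]$, and the imaginary part is found
from
\[
\frac{\ell\,\xi(k)}{(k-\lambda)(k-\lambda')}
=\ell s+\frac{\xi(\lambda)}{k-\lambda}-\frac{\xi(\lambda')}{k-\lambda'} .
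\]
Let $\Omega(\lambda)=\int dk\,\varphi(k)/(\lambda-k+i0)$, and let a prime mark
a function evaluated at $\lambda'$ instead of $\lambda$. Then
\begin{equation}
\ln\tau=gn_0\left(i\ell s-\pi\varphi|\xi|-i\xi\,{\rm Re}\,\Omega
-\pi\varphi'|\xi'|+i\xi'\,{\rm Re}\,\Omega'\right).
\end{equation}
After the integration over $dx\,dt=d\xi\,d\xi'/|\ell|$, the variable $s$
remains only in $e^{i\ell gn_0s}$. Thus $B=gn_0$, and Eq.~(\ref{WF}) gives
\begin{equation}
wW=\frac{(\epsilon-\kappa gn_0)^2}{4n_0}\,\frac{b\,b'}{|\ell|},\qquad
b=\frac{\varphi}{|\Omega|^2}.
\end{equation}
We have left out the far tail of the distribution, where
$w\simeq g/(2\pi\lambda^2)$ and $v\simeq2T/\lambda$. There the on-shell density
is reduced by a factor of order $g/\sqrt T$ and $B$ by $\sqrt T/\lambda$, so the
rate is reduced at most by $T/\lambda^2$. The tail changes $D$ by a relative
amount $O(g/\sqrt T)$. Rescaling $\lambda$ by $\sqrt T$ in Eq.~(\ref{mu}), we
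find for $T\gg n_0^2,g^2$ and $\epsilon\ne\kappa gn_0$
\begin{equation}
\mu=\frac{\Gamma\,n_0}{[\epsilon-(2u+u_F)n_0]^2}\,\frac{1}{T^{3/2}},
\label{high}
\end{equation}
where, setting $T=1$,
\[
\Gamma=4\sup_\chi\Big\{2\int d\lambda\,\varphi\lambda\chi
-\frac12\int d\lambda\,d\lambda'\,\frac{bb'}{|\ell|}(\chi-\chi')^2\Big\}.
\]

This number can be bounded on both sides. From
${\rm Im}\,\Omega^{-1}=\pi b$ and
$\Omega^{-1}=\lambda-\lambda^{-1}-2\lambda^{-3}-\dots$ we see that $b$ is a
probability density of variance 2. Denote averages over $b\,b'$ by
$\langle\;\rangle_b$. The Schwarz inequality, applied after the average over
$\lambda'$, gives
$\langle|\ell|\rangle_b=2\langle\lambda\,{\rm sgn}\,\ell\rangle_b\le2\sqrt{2/3}$.
The trial function $\chi\propto\lambda$ then shows that
$\Gamma\ge8/\langle|\ell|\rangle_b\ge2\sqrt6$. For the upper bound put
$\sigma=\lambda|\Omega|^2$. The linear term of the functional equals
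$\langle(\sigma-\sigma')(\chi-\chi')\rangle_b$, and maximizing pointwise over
$\chi-\chi'$ we get
\[
\Gamma\le2\langle|\ell|(\sigma-\sigma')^2\rangle_b
\le2\Big[2\langle\sigma^2\rangle_b\,
\big(2\langle\lambda^2\sigma^2\rangle_b+4\langle\sigma^2\rangle_b+4\big)\Big]^{1/2}.
\]
The identity
$\varphi|\Omega|^2=\frac43\pi^2\varphi^3-\frac{1}{3\pi}{\rm Im}\,\Omega^3$, with
$\Omega^3=\lambda^{-3}+3\lambda^{-5}+\dots$, gives
$\langle\sigma^2\rangle_b=\frac13+\frac{2\pi}{9\sqrt3}$ and
$\langle\lambda^2\sigma^2\rangle_b=1+\frac{2\pi}{9\sqrt3}$. Therefore
\begin{equation}
4.8<\Gamma<7.6 .
\end{equation}
For short range forces, Eq.~(\ref{high}) replaces the $T^{-1}$ law of
Ref.~\cite{cnc}. If only the masses differ, it is independent of $g$ and grows
with the density. Since $\epsilon\to0$ was taken first, it cannot be
extrapolated to $n_0=0$ or $g=0$ at fixed $\epsilon$.

Finally, the kinetic equation can be solved for $g\to\infty$ at any fixed
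temperature. Put $\lambda=-\frac g2\cot\frac\theta2$ and
$\alpha=\theta-\theta'$. Uniformly in $\lambda$,
\[
a(k-\lambda)\to a=\frac4g\sin^2\frac\theta2=\frac{d\theta}{d\lambda},
\qquad \ell^2aa'=4\sin^2\frac\alpha2 .
\]
Equation (\ref{eq}) gives $\rho=n_0a$ and $E=-\Pi a$, where $\Pi$ is the
pressure of the ideal Fermi gas. So $\theta$ is uniformly distributed and
$v=-(2\Pi/gn_0)\sin\theta$. The orbitals (\ref{orb}) become plane waves with
$e^{ikL}=e^{i\theta}$, and $\tau$ depends on the rapidities only through
$\alpha$. The moments
\begin{equation}
m_j(\alpha)=\langle\Delta_3^j\,\delta(\Delta_1)\delta(\Delta_2)\rangle
=\int\frac{dx\,dt}{4\pi^2}\,(-i\partial_s)^j\tau\Big|_{s=0},\qquad j=2,4,
\end{equation}
are even in $\alpha$ by parity. Since $B=O(1/g)$, the mass difference
dominates $A$ unless it vanishes. Equation (\ref{W}) becomes
\[
W\,d\lambda'=\frac{\pi\epsilon^2m_2}{8n_0\sin^2\frac\alpha2}\,d\theta'
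\quad(\epsilon\neq0),\qquad
W\,d\lambda'=\frac{\pi\kappa^2aa'\,m_4}{32n_0\sin^4\frac\alpha2}\,d\theta'
\quad(\epsilon=0).
\]
The first kernel is a convolution, so the solution is $\chi\propto\sin\theta$.
For the second it is $\chi\propto\lambda$, because the part of $aa'\ell$ which
is even in $\alpha$ equals $-\frac4g\sin\theta\sin^2\frac\alpha2$ and is thus
proportional to $v$. Inserting these in Eq.~(\ref{mu}),
\begin{align}
\mu&=\frac{8\Pi^2}{\pi n_0Tg^2\epsilon^2}
\Big[\int_{-\pi}^{\pi}m_2\,d\alpha\Big]^{-1}&&(\epsilon\ne0),
\label{s1}\\
\mu&=\frac{16\Pi^2}{\pi n_0T\kappa^2}
\Big[\int_{-\pi}^{\pi}\frac{m_4\,d\alpha}{\sin^2(\alpha/2)}\Big]^{-1}
&&(\epsilon=0).
\label{s2}
\end{align}
These hold for $k_F^3/g\ll T\ll g^2$, throughout the crossover from the
degenerate to the classical gas.

For $T\ll k_F^2$ we have $\Pi=n_0k_F^2/3$. The calculation leading to
Eq.~(\ref{Wlow}) gives $\Delta_3=-2\Pi\alpha$ and
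$\int m_2\,d\alpha=128T^5/(135k_F^2n_0^5)$, so that
\begin{equation}
\mu=\frac{15\,k_F^{12}}{16\pi^7g^2\epsilon^2\,T^6}\quad(\epsilon\ne0),\qquad
\mu=\frac{135\,k_F^{6}}{128\pi^5\kappa^2\,T^6}\quad(\epsilon=0).
\end{equation}
Here the temperature exceeds the bandwidth of the dressed particle, as in
quantum diffusion in a narrow band \cite{kagan}, and the $T^{-4}$ law fails
although the liquid is still degenerate. For $T\gg k_F^2$ we have $\Pi=n_0T$,
and Eq.~(\ref{dilute}) shows that $\Delta_j$ scales as $n_0T^{(j-1)/2}$. Hence
$m_j\propto n_0^{j-2}T^{j-1/2}$, and Eqs.~(\ref{s1}) and (\ref{s2}) give
$\mu\propto T^{-1/2}$ and $\mu\propto T^{-5/2}$ respectively.

To summarize, we have summed the golden rule exactly for a particle whose mass
is close to that of the surrounding fermions and whose interactions are of
short range. At arbitrary temperature and repulsion the mobility follows from
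one linear integral equation. We have not solved it in closed form in general,
but we have solved it at low temperatures and at strong coupling, and have
found its high temperature law with bounds on the coefficient. For the
hamiltonian of Ref.~\cite{cnc} the mobility diverges as the inverse fourth
power of the range. At strong coupling it falls as $T^{-4}$, $T^{-6}$,
$T^{-5/2}$ and $T^{-3/2}$, with crossovers at $T\sim k_F^3/g$, $k_F^2$ and
$g^2$.

\begin{thebibliography}{99}

\bibitem{cnc} A.~H.~Castro Neto and A.~O.~Caldeira,
Phys. Rev. B {\bf 50}, 4863 (1994).

\bibitem{cnf} A.~H.~Castro Neto and M.~P.~A.~Fisher,
Phys. Rev. B {\bf 53}, 9713 (1996).

\bibitem{depleton} D.~M.~Gangardt and A.~Kamenev,
Phys. Rev. Lett. {\bf 102}, 070402 (2009);
M.~Schecter, D.~M.~Gangardt and A.~Kamenev,
Ann. Phys. {\bf 327}, 639 (2012), and arXiv:1601.00628;
K.~A.~Matveev and A.~V.~Andreev, Phys. Rev. B {\bf 86}, 045136 (2012).

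\bibitem{petkovic} A.~Petkovi\'c, arXiv:1912.08123.

\bibitem{czp} H.~Castella, X.~Zotos and P.~Prelov\v{s}ek,
Phys. Rev. Lett. {\bf 74}, 972 (1995).

\bibitem{mcguire} J.~B.~McGuire, J. Math. Phys. {\bf 6}, 432 (1965).

\bibitem{pr} A.~Petkovi\'c and Z.~Ristivojevic,
arXiv:1605.02357 and arXiv:2304.08212.

\bibitem{burovski} E.~Burovski, V.~Cheianov, O.~Gamayun and O.~Lychkovskiy,
arXiv:1308.6147.

\bibitem{fgr} A.~J.~Friedman, S.~Gopalakrishnan and R.~Vasseur,
Phys. Rev. B {\bf 101}, 180302 (2020);
J.~Durnin, M.~J.~Bhaseen and B.~Doyon,
Phys. Rev. Lett. {\bf 127}, 130601 (2021).

\bibitem{edwards} D.~M.~Edwards,
Prog. Theor. Phys. Suppl. {\bf 101}, 453 (1990).

\bibitem{gpz} O.~Gamayun, A.~G.~Pronko and M.~B.~Zvonarev,
Nucl. Phys. B {\bf 892}, 83 (2015); New J. Phys. {\bf 18}, 045005 (2016).

\bibitem{gps} O.~Gamayun, M.~Panfil and F.~T.~Sant'Ana, arXiv:2202.07657.

\bibitem{santana} F.~T.~Sant'Ana, arXiv:2611.32280.

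\bibitem{lamacraft} A.~Lamacraft, arXiv:1211.4110;
T.~Kristensen and L.~Pricoupenko, arXiv:1506.04169.

\bibitem{nd} P.~Nozi\`eres and C.~T.~De Dominicis,
Phys. Rev. {\bf 178}, 1097 (1969).

\bibitem{kagan} Yu.~Kagan and N.~V.~Prokof'ev, in {\it Quantum Tunnelling in
Condensed Media}, edited by Yu.~Kagan and A.~J.~Leggett
(North-Holland, Amsterdam, 1992).

\end{thebibliography}

\end{document}
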